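# Symmetric powers of the equivariant sphere: Steinberg layers for all finite groups, and the Whitehead conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite $p$-group $G$, Sankar identified the layers of the mod $p$ symmetric power filtration of $H\underline{\mathbb F}_p$ with Steinberg summands of equivariant classifying spaces. We decompose the $p$-local layers in terms of Steinberg summands for every finite group, both for $H\underline{\mathbb F}_p$ and for $H\underline{\mathbb Z}$. For $p$-groups we prove that the layers form an exact resolution, which is the equivariant form of the Whitehead conjecture. We also give an integral formula for the fixed points of all symmetric powers, and deduce a Whitehead-type theorem for every finite group.

## 1. Introduction

Throughout, $G$ is a finite group, $p$ is a prime, and $G$-spectra are genuine.

Let $\Lambda$ be $\mathbb N$ or $\mathbb Z/p$. For a based space $X$, let $\Lambda[X]$ be the space of finite $\Lambda$-linear combinations of points of $X$, with the basepoint equal to $0$. Let $\|\xi\|$ be the sum of the coefficients of $\xi$, taken in $\{0,\dots,p-1\}$ when $\Lambda=\mathbb Z/p$. For real $x\ge0$ put
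$$F^x(X)=\{\xi\in\Lambda[X]:\|\xi\|\le x\}.$$
The orthogonal spectrum $\mathrm{Sp}^x_\Lambda\colon U\mapsto F^x(S^U)$ defines a $G$-spectrum for every $G$. The spectra $\mathrm{Sp}^n=\mathrm{Sp}^n_{\mathbb N}$ filter $H\underline{\mathbb Z}$, and the spectra $\mathrm{Sp}^n_{\mathbb Z/p}$ filter $H\underline{\mathbb F}_p$ [dS]. Write $\overline{\mathrm{Sp}}{}^n_\Lambda=\mathrm{Sp}^n_\Lambda/\mathrm{Sp}^{n-1}_\Lambda$.

For a finite group $K$, let $E_GK$ be the universal $(G\times K)$-space for the subgroups meeting $K$ trivially. Put $B_GK=E_GK/K$, and put $Z_{h_GK}=(E_GK)_+\wedge_KZ$ for a based $K$-space $Z$.

Let $\nu_n$ be the reduced permutation representation of $\Sigma_n$. Let $V=\mathbb F_p^k$, so that $V\rtimes GL(V)\le\Sigma_{p^k}$, and use $E_G(V\rtimes GL(V))$ as a model for $E_GV$. The Steinberg idempotent $e_k\in\mathbb Z_{(p)}[GL(V)]$ splits off $p$-local $G$-spectra
$$M_G(k)=e_k\Sigma^\infty_+B_GV,\qquad L_G(k)=e_k\Sigma^\infty (S^{\nu_{p^k}})_{h_GV}.$$
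For a $p$-group, $M_G(k)$ is Sankar's $\mathbf e_kB_G(\mathbb Z/p)^k_+$; see [S2, §3].

### Previous results

- For a **$p$-group** $G$, Sankar [S1, Theorem 1] proved that $\mathrm{Sp}^{p^k}_{\mathbb Z/p}/\mathrm{Sp}^{p^{k-1}}_{\mathbb Z/p}\simeq\Sigma^kM_G(k)$ $p$-locally. He also proved that this filtration splits after smashing with $H\underline{\mathbb F}_p$ [S1, Theorem 2].
- Schwede [Sch] computed $\pi_0^G\mathrm{Sp}^n$, and described $\overline{\mathrm{Sp}}{}^n$ by a global classifying space of a family.
- Hausmann [H] computed $\pi_*^G\mathrm{Sp}^n\otimes\mathbb Q$ from the subgroup lattice. He also proved an equivariant version of the Arone–Dwyer description of $\overline{\mathrm{Sp}}{}^n$ by partition complexes.
- For $G=1$, Kuhn and Kuhn–Priddy proved the Whitehead conjecture [K1, KP, K2].

To my knowledge, the following results are new beyond these cases.

### New results

For a finite lattice $\mathcal L$, let $\langle\mathcal L\rangle$ be its order complex modulo the chains that omit the bottom $\hat0$ or the top $\hat1$. Let $\Pi_d$ be the lattice of partitions of $\{1,\dots,d\}$, with $\hat0$ the discrete partition.

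Let $O^p(K)$ be the smallest normal subgroup of $K$ of $p$-power index. Let $\mathcal F_d$ be the family of subgroups $K\le\Sigma_d$ such that $O^p(K)$ is not transitive. Define
$$Y_G(d)=\big(\langle\Pi_d\rangle\wedge\widetilde E\mathcal F_d\big)_{h_G\Sigma_d},$$
where $\widetilde E\mathcal F$ is the cofibre of $E\mathcal F_+\to S^0$.

**Theorem A.** *For every finite group $G$ and every $n\ge1$, there are $p$-local equivalences of genuine $G$-spectra*
$$\overline{\mathrm{Sp}}{}^n_{\mathbb Z/p}\simeq\bigvee_{n=p^kd}\Sigma^kM_G(k)\wedge Y_G(d),\qquad \overline{\mathrm{Sp}}{}^n\simeq\bigvee_{n=p^kd}\Sigma^kL_G(k)\wedge Y_G(d).$$
*The wedges run over all $k\ge0$ with $p^k\mid n$. We have $Y_G(1)\simeq S^0$. The spectra $\Sigma^\infty Y_G(d)$ are $p$-locally trivial for all $d>1$ if and only if $G$ is a $p$-group.*

Sankar's main theorem is the first formula for $p$-groups. His splitting also extends.

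**Corollary A′.** *For every finite group $G$, there is an equivalence of $H\underline{\mathbb F}_p$-modules*
$$H\underline{\mathbb F}_p\wedge H\underline{\mathbb F}_p\simeq\bigvee_{k\ge0}H\underline{\mathbb F}_p\wedge\Sigma^kM_G(k).$$

For a $p$-group, the boundary maps of the filtrations $\{\mathrm{Sp}^{p^k}_\Lambda\}_k$ make $M_G(\bullet)$ and $L_G(\bullet)$ into chain complexes. Write $[X,E]^G$ for $[\Sigma^\infty X,E]^G$.

**Theorem B (equivariant Whitehead conjecture).** *Let $G$ be a $p$-group and $X$ a finite based $G$-CW complex. The following sequences are exact:*
$$\cdots\to[X,M_G(1)]^G\to[X,M_G(0)]^G\to[X,H\underline{\mathbb F}_p]^G\to0,$$
$$\cdots\to[X,L_G(1)]^G\to[X,L_G(0)]^G\to[X,H\underline{\mathbb Z}_{(p)}]^G\to0.$$

Let $\mathrm{Tw}_G$ be the twisted arrow category of the orbit category. Its objects are maps $f\colon A\to B$ of transitive $G$-sets, and we put $\deg f=|A|/|B|$. A morphism from $f$ to $f'\colon A'\to B'$ is a factorization $A\to A'\to B'\to B$ of $f$. Let $c(G)$ be the largest order of a chief factor of $G$, with $c(1)=1$.

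**Theorem C.** *Let $G$ be any finite group.*

1. *Without localization, and compatibly as $n$ varies,*
$$(\mathrm{Sp}^n_\Lambda)^G\simeq\operatorname*{hocolim}_{f\in\mathrm{Tw}_G}\mathrm{Sp}_\Lambda^{n/\deg f}.$$
*The spectra on the right are nonequivariant, and a morphism acts by $\xi\mapsto(|A|/|A'|)\,\xi$.*
2. *If $m\ge c(G)n$, the inclusion $(\mathrm{Sp}^n_\Lambda)^G\to(\mathrm{Sp}^m_\Lambda)^G$ is homotopic to*
$$(\mathrm{Sp}^n_\Lambda)^G\xrightarrow{\ \mathrm{res}\ }\mathrm{Sp}^n_\Lambda\longrightarrow\mathrm{Sp}^m_\Lambda\xrightarrow{\ \mathrm{inf}\ }(\mathrm{Sp}^m_\Lambda)^G.$$
*For supersolvable $G$ and $\Lambda=\mathbb N$, no smaller integer can replace $c(G)$.*
3. *If $m\ge\max(p,c(G))\,n$, then $\pi_i^G(\mathrm{Sp}^n_\Lambda)_{(p)}\to\pi_i^G(\mathrm{Sp}^m_\Lambda)_{(p)}$ is zero for all $i>0$.*

For $n=1$, part 1 is the tom Dieck splitting. In general it is an integral counterpart of Hausmann's rational theorem.

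## 2. Results used

Besides standard equivariant stable homotopy theory, we use the following.

**(R1)** [N, MP, AD] Let $G=1$. Then $\overline{\mathrm{Sp}}{}^n$ is $p$-locally trivial unless $n$ is a power of $p$. Let $D(k)$ be the cofibre of $\xi\mapsto p\xi\colon\mathrm{Sp}^{p^{k-1}}\to\mathrm{Sp}^{p^k}$. After $p$-completion,
$$\overline{\mathrm{Sp}}{}^{p^k}\simeq\Sigma^kL_1(k),\qquad D(k)/D(k-1)\simeq\Sigma^kM_1(k).$$

**(R2)** [K1, KP, K2] The second sequence in Theorem B is exact when $G=1$. These papers prove that the sequence splits after applying $\Omega^\infty$.

**(R3)** [C, LMM, MSZ] Let $G$ be a $p$-group, $K$ a finite group, and $E=\Sigma^\infty_+B_GK$. Then $E\to\mathrm{Map}(EG_+,E)$ is a $G$-equivalence after $p$-completion. This is the Segal conjecture for classifying $G$-spaces.

**(R4)** [BW] Let $\omega\neq\hat0,\hat1$ be an element of a finite lattice $\mathcal L$. Removing $\hat0$, $\hat1$ and all complements of $\omega$ from $\mathcal L$ leaves a contractible poset.

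**(R5)** [Dr] If $N\trianglelefteq G$ and $O^p(N)=N$, the $p$-local Burnside ring of $G$ has an idempotent $\epsilon_N$ whose mark at $H$ is $1$ if $O^p(H)=N$, and $0$ otherwise.

**(R6)** [DHLPS, §3.3] Let $E$ be an orthogonal spectrum, let $K'\trianglelefteq K$ be finite groups, and let $X$ be a based $K$-CW complex. There is a natural inflation map $[X/K',E]^{K/K'}\to[X,E]^K$, compatible with restriction to subgroups. It is bijective if $K'$ acts freely away from the basepoint.

We also use the standard formula, for $H\le G$,
$$(Z_{h_GK})^H=\Big(\bigvee_{\alpha\colon H\to K}(E_GK)^\alpha_+\wedge Z^\alpha\Big)\Big/K\ \simeq\ \bigvee_{[\alpha]}(Z^\alpha)_{hC_K(\alpha)}.\tag{2.1}$$
A superscript $\alpha$ denotes the fixed points of the graph of $\alpha$, and $C_K(\alpha)$ is the centralizer of its image.

## 3. Two lemmas

Let $F$ be a functor from finite pointed sets to pointed sets with $F(*)=*$, such as $F^x$. It prolongs to a continuous functor on based spaces, which is computed degreewise on realizations of simplicial sets. For a based $G$-CW complex $X$, let $F(X\wedge\mathbb S)$ be the $G$-spectrum $U\mapsto F(X\wedge S^U)$. Let
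$$F^{\rm fix}(X)=\{F(X\wedge S^k)^G\}_{k\ge0}$$
be its point-set fixed point spectrum. The following is essentially in [S1, §2].

**Lemma 3.1.** *The functor $F^{\rm fix}$ preserves wedges and geometric realizations up to equivalence. The assembly map $X\wedge F(\mathbb S)\to F(X\wedge\mathbb S)$ is an equivalence of $G$-spectra.*

*Proof.* We may work with $G$-simplicial sets. Realizations and filtered colimits are clearly preserved. Consider the cofibre of
$$F(X\wedge S^k)^G\vee F(X'\wedge S^k)^G\to F(X\wedge S^k\vee X'\wedge S^k)^G.$$
Give the two copies of $S^k=\Delta^k/\partial\Delta^k$ separate simplicial coordinates. The cofibre is then the diagonal of a trisimplicial set that is a point when either of those coordinates is less than $k$. So it is $(2k-1)$-connected, and $F^{\rm fix}$ preserves wedges.

Let $\rho=1+\bar\rho$ be the regular representation of $G$. The same argument applies to the functor
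$$X\mapsto\Phi^GF(X\wedge\mathbb S)=\{F(X\wedge S^{k\bar\rho}\wedge S^k)^G\}_k.$$
It therefore suffices to check assembly on $\Phi^G$ for $X=G/H_+$; other geometric fixed points are handled by restricting the group. The case $H=G$ is trivial. If $H\ne G$, the inclusion $X\wedge S^1\to X\wedge S^\rho$ is $G$-null. The structure maps of the displayed spectrum are then null, so both sides vanish. ∎

**Lemma 3.2.** *There are cofibre sequences of $G$-spectra, natural in $n$,*
$$\mathrm{Sp}^{n/p}\xrightarrow{\ \xi\mapsto p\xi\ }\mathrm{Sp}^n\longrightarrow\mathrm{Sp}^n_{\mathbb Z/p}.$$
*The first map is null on layers. Hence*
$$\overline{\mathrm{Sp}}{}^n_{\mathbb Z/p}\simeq\overline{\mathrm{Sp}}{}^n\vee\Sigma\overline{\mathrm{Sp}}{}^{n/p},$$
*where the last term is omitted if $p\nmid n$.*

*Proof.* For two functors $F,F'$ as above, the $G$-spectrum $U\mapsto F(S^U)\wedge F'(S^U)$ is trivial. Indeed, its structure map for a trivial line factors through the null map $S^1\to S^1\wedge S^1$.

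Write $\bar F^j=F^j/F^{j-1}$. Let $A_j\subset F^n_{\mathbb N}$ be the preimage of $F^j_{\mathbb Z/p}$. Then $A_0$ is the image of the injection $\xi\mapsto p\xi$ on $F^{n/p}_{\mathbb N}$.

Each element of $\mathbb N[S]$ is uniquely $\eta+p\zeta$, with all coefficients of $\eta$ less than $p$. A map of pointed sets either lowers the norm of $\eta$ mod $p$ or respects this decomposition. Thus, for $1\le j\le n$,
$$A_j/A_{j-1}\cong\bar F^j_{\mathbb Z/p}\wedge\big(F^{(n-j)/p}_{\mathbb N}\big)_+.$$
The projection to $\bar F^j_{\mathbb Z/p}$ has the section $\zeta=0$, whose cofibre $\bar F^j_{\mathbb Z/p}\wedge F_{\mathbb N}^{(n-j)/p}$ is stably trivial. By induction on $j$, the map $A_n/A_0\to F^n_{\mathbb Z/p}$ is an equivalence on $G$-spectra.

If $p\mid n$, the map on layers factors as
$$\bar F_{\mathbb N}^{n/p}\to(\bar F_{\mathbb N}^{n/p})^{\wedge p}\to\bar F_{\mathbb N}^n,$$
the diagonal followed by addition. The middle term is stably trivial. If $p\nmid n$, the source layer is a point. ∎

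## 4. Partition lattices

Put $P_G(n)=(\langle\Pi_n\rangle\wedge S^{\nu_n})_{h_G\Sigma_n}$. The next statement is the equivariant Arone–Dwyer theorem, due to Hausmann [H] after [AD]. We include a proof of the form we need.

**Proposition 4.1.** *As $G$-spectra, $\overline{\mathrm{Sp}}{}^n\simeq\Sigma^\infty P_G(n)$.*

*Proof.* Assume $n\ge2$ and write $\nu=\nu_n$. Let $\mathcal U$ be a complete $G$-universe and put $Z=S^{\mathcal U\otimes\nu}$. The value of $\overline{\mathrm{Sp}}{}^n$ at $U$ is $S^U\wedge S^{U\otimes\nu}/\Sigma_n$. Passing to the colimit over $U$ gives $\overline{\mathrm{Sp}}{}^n\simeq\Sigma^\infty Z/\Sigma_n$, as in [Sch]. Also $Z\cong Z\wedge S^\nu$. Let $Z'\subset Z$ consist of the points with nontrivial $\Sigma_n$-stabilizer.

*Step 1: $(Z'\wedge S^\nu)/\Sigma_n$ is $G$-contractible.* A cell of $Z'$ has isotropy $\Gamma\le G\times\Sigma_n$, where $J=\Gamma\cap\Sigma_n$ is a nontrivial Young subgroup. It contributes a suspension of $G_+\wedge_{\Gamma/J}(S^\nu/J)$.

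Since $J$ is a reflection group, $\nu/J$ is a closed chamber $C$. The group $N_{\Sigma_n}(J)/J$ acts linearly on $C$ and, by averaging, fixes an interior vector $v$. The map $C\times[0,\infty)\to C$, $(y,t)\mapsto y+tv$, is proper, because a positive root is nonnegative on $C$ and positive on $v$. It gives an equivariant contraction of $S^\nu/J$.

*Step 2: $Z/Z'\simeq(E_G\Sigma_n)_+\wedge\langle\Pi_n\rangle$.* For a partition $\lambda$, let $Z_\lambda\subset Z$ be the sphere of tuples that are constant on its blocks. Then $Z_{\hat0}=Z$, $Z_{\hat1}=S^0$, and $Z'=\bigcup_{\lambda\ne\hat0}Z_\lambda$. The map
$$\operatorname*{hocolim}_{\lambda}Z_\lambda\Big/\operatorname*{hocolim}_{\lambda\neq\hat0}Z_\lambda\longrightarrow Z/Z'$$
is a $(G\times\Sigma_n)$-equivalence. Indeed, $(Z')^\Gamma$ is the union of the $Z_\lambda^\Gamma$ over $\Gamma$-invariant $\lambda\ne\hat0$, and this cover is closed under intersection.

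Collapsing each $Z_\lambda$ with $\lambda\ne\hat1$ to a point maps the left side to $\langle\Pi_n\rangle$. If $\Gamma\cap\Sigma_n=1$ and $\lambda\ne\hat1$ is $\Gamma$-invariant, then $Z_\lambda^\Gamma$ is an infinite-dimensional sphere, because $\mathcal U$ is complete. So this collapse is an equivalence after smashing with $(E_G\Sigma_n)_+$. Step 2 follows, since $\Sigma_n$ acts freely on $Z/Z'$ away from the basepoint.

The two steps give $Z/\Sigma_n\simeq(Z/Z'\wedge S^\nu)/\Sigma_n\simeq P_G(n)$. ∎

Now let $N\trianglelefteq G$ and $W=G/N$. Define a based $W$-space
$$T_d=\Big(\bigvee_{\beta\colon N\to\Sigma_d\ \rm transitive}(E_G\Sigma_d)^\beta_+\wedge\langle\Pi_d^\beta\rangle\Big)\Big/\Sigma_d.$$
Fixed points of partition complexes were analysed by Arone–Brantner [AB] and Hausmann [H]. We use complementation, as in [AB], and keep track of the full $W$-equivariant homotopy type.

**Proposition 4.2.** *There is an equivalence of $W$-spaces*
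$$P_G(n)^N\simeq\bigvee_{md=n}P_W(m)\wedge T_d.$$

*Proof.* By (2.1),
$$P_G(n)^N=\Big(\bigvee_{\alpha\colon N\to\Sigma_n}(E_G\Sigma_n)^\alpha_+\wedge\langle\Pi_n^\alpha\rangle\wedge S^{\nu_n^\alpha}\Big)\Big/\Sigma_n.$$
Let $\omega\in\Pi_n^\alpha$ be the partition of $\underline n=\{1,\dots,n\}$ into $N$-orbits. An invariant partition $\lambda$ is a complement of $\omega$ exactly when $\underline n/\lambda$ is a transitive $N$-set and each orbit injects into it. In that case
$$\underline n\cong\underline n/\omega\times\underline n/\lambda.\tag{4.1}$$
All complements therefore have the same number of blocks, so they form an antichain.

Collapsing the chains that contain no complement gives a map
$$\langle\Pi_n^\alpha\rangle\longrightarrow\bigvee_{\lambda\text{ a complement of }\omega}\langle[\hat0,\lambda]\rangle\wedge\langle[\lambda,\hat1]\rangle,\tag{4.2}$$
with intervals taken in $\Pi_n^\alpha$. To identify the quotient, normalize barycentric coordinates so that $\lambda$ has weight $1$, and restrict them to the two intervals.

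If $\omega$ is $\hat0$ or $\hat1$, the map (4.2) is a homeomorphism. Otherwise it is an equivalence by (R4). The same argument applies to the sublattice fixed by any subgroup of $G\times\Sigma_n$ that stabilizes $\alpha$, since this sublattice contains $\omega$. Hence the wedge of the maps (4.2) is a $(G\times\Sigma_n)$-equivalence.

The action of $G$ on the pairs $(\alpha,\lambda)$ does not change $(\omega,\lambda)$. The group $\Sigma_n$ acts transitively on the pairs $(\omega,\lambda)$ that satisfy (4.1) and have $m$ and $d$ blocks respectively. The stabilizer is $\Sigma_m\times\Sigma_d$.

For the standard such pair, $\alpha=(1,\beta)$ with $\beta\colon N\to\Sigma_d$ transitive, and
$$[\hat0,\lambda]\cong\Pi_m,\qquad[\lambda,\hat1]\cong\Pi_d^\beta,\qquad\nu_n^\alpha\cong\nu_m.$$
The first isomorphism holds because an invariant refinement of $\lambda$ partitions every fibre $\underline m\times\{i\}$ in the same way. Finally, $E_G\Sigma_n\simeq E_G\Sigma_m\times E_G\Sigma_d$ as $(G\times\Sigma_m\times\Sigma_d)$-spaces, and $(E_G\Sigma_m)^N$ is a model for $E_W\Sigma_m$. Substituting gives the claim. ∎

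## 5. The case of $p$-groups

For a $p$-group $G$, let $\mathcal T_G$ be the thick subcategory of $p$-local $G$-spectra generated by the $\Sigma^\infty_+B_GK$ with $K$ finite. It contains $\Sigma^\infty Z_{h_GK}$ for every finite based $K$-complex $Z$. So it contains $L_G(k)$ and $M_G(k)$. By Proposition 4.1 and Lemma 3.2, it also contains the localization of $\mathrm{Sp}^n_\Lambda$ for every $n$.

**Lemma 5.1.** *Let $G$ be a $p$-group.*

1. *A map in $\mathcal T_G$ that is an isomorphism on underlying mod $p$ homology is an equivalence.*
2. *Let $E$ be an orthogonal spectrum whose $p$-localized $G$-spectrum lies in $\mathcal T_G$. For every finite based $G$-complex $X$, the natural map*
$$[X,E]^G\otimes\mathbb Z_p\to[X_{hG},E^\wedge_p]$$
*is an isomorphism.*

*Proof.* By the tom Dieck splitting and (R3), each generator $C$ of $\mathcal T_G$ has two properties:

- the groups $\pi_i^HC$ are finitely generated over $\mathbb Z_{(p)}$, and vanish for $i\ll0$;
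- $C^\wedge_p\simeq\mathrm{Map}(EG_+,C^\wedge_p)$.

Both properties pass to cofibres and retracts, so they hold throughout $\mathcal T_G$.

In part 1, the cofibre $C$ has trivial underlying $p$-completion. Hence $C_p^\wedge\simeq*$, and finite generation gives $C\simeq*$. In part 2,
$$[X,E]^G\otimes\mathbb Z_p=[X,E^\wedge_p]^G=[EG_+\wedge X,E^\wedge_p]^G.$$
The last group is $[X_{hG},E^\wedge_p]$, because the underlying $G$-action on $E$ is trivial. ∎

Write $\mathrm{St}^\Lambda_G(k)$ for $L_G(k)$ if $\Lambda=\mathbb N$, and for $M_G(k)$ if $\Lambda=\mathbb Z/p$.

**Proposition 5.2.** *Let $G$ be any finite group, and localize at $p$. There is a $G$-map*
$$\Sigma^k\mathrm{St}^\Lambda_G(k)\to\overline{\mathrm{Sp}}{}^{p^k}_\Lambda$$
*that restricts to an equivalence on every $p$-subgroup. If $n$ is not a power of $p$, then $\overline{\mathrm{Sp}}{}^n_\Lambda$ is trivial on every $p$-subgroup.*

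*Proof.* The last assertion follows from (R1) and Lemmas 3.2 and 5.1(1).

Let $E=\Sigma^{-k}\overline{\mathrm{Sp}}{}^{p^k}_\Lambda$ and $V=\mathbb F_p^k$. Let $U=\nu_{p^k}$ if $\Lambda=\mathbb N$, and $U=0$ otherwise. By (R1) and Lemma 3.2, there is a class
$$\hat u\in[(S^U)_{hV},E^\wedge_p]$$
whose restriction to the Steinberg summand is a mod $p$ homology isomorphism. By Lemma 5.1(2) for the group $V$, there is a class $u\in[S^U,E]^V$ whose image is congruent to $\hat u$ modulo $p$. This image induces the same map as $\hat u$ in mod $p$ homology.

Inflate $u$ along $G\times V\to V$ and pull it back to $(E_GV)_+\wedge S^U$. By (R6) we obtain an element of
$$[(E_GV)_+\wedge S^U,E]^{G\times V}\cong[(S^U)_{h_GV},E]^G.$$
Its underlying nonequivariant class is the image of $u$. Its restriction to $\mathrm{St}_G^\Lambda(k)$ is therefore an isomorphism on underlying mod $p$ homology. Apply Lemma 5.1(1) to each $p$-subgroup. ∎

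**Proof of Theorem B.** Localize at $p$ and put
$$C^\Lambda_k=\Sigma^{-k}\big(\mathrm{Sp}_\Lambda^{p^k}/\mathrm{Sp}_\Lambda^{p^{k-1}}\big),$$
noting that $\mathrm{Sp}_\Lambda^{1/p}=*$. Proposition 5.2 identifies $C_k^\Lambda$ with $\mathrm{St}^\Lambda_G(k)$.

*The case $G=1$.* For $\Lambda=\mathbb N$ this is (R2). For $\Lambda=\mathbb Z/p$, Lemma 3.2 gives a short exact sequence of complexes, up to the signs of the differentials,
$$0\to[X,C^{\mathbb N}_\bullet]\to[X,C_\bullet^{\mathbb Z/p}]\to[X,C^{\mathbb N}_{\bullet-1}]\to0.$$
Let $H_*$ be the homology of the middle complex, and let $R=\widetilde H^0(X;\mathbb Z_{(p)})$. Then $H_k=0$ for $k\ge2$, and there is an exact sequence
$$0\to H_1\to R\to R\to H_0\to0.$$
The group $H_0$ is the image of $[X,\mathbb S]$ in $[X,\mathrm{Sp}^p_{\mathbb Z/p}]$. It is killed by $p$, since $\pi_0\mathrm{Sp}^p_{\mathbb Z/p}=\mathbb Z/p$ by Lemma 3.2. The composite $R\to H_0\to\widetilde H^0(X;\mathbb F_p)$ is reduction mod $p$, so $H_0=R/p$. Thus the endomorphism of the finitely generated free module $R$ has finite cokernel. It is injective, and $H_1=0$.

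*The general case.* The space $X_{hG}$ has a CW model with finite skeleta. Apply the first case to each skeleton and tensor with $\mathbb Z_p$. This gives an inverse system of exact complexes of compact abelian groups. Its inverse limit is exact, and the Milnor $\lim^1$ terms vanish. So the augmented complex $[X_{hG},(C^\Lambda_\bullet)^\wedge_p]$ is exact.

By Lemma 5.1(2), this is the sequence of Theorem B tensored with $\mathbb Z_p$. For the last term we use $\widetilde H^0(X/G)=\widetilde H^0(X_{hG})$. Since $\mathbb Z_p$ is faithfully flat over $\mathbb Z_{(p)}$, the theorem follows. ∎

## 6. The layers for all finite groups

**Proof of Theorem A.** Localize at $p$.

*Reduction to one idempotent.* This reduction goes back to Araki [Ar]. Let $N$ run over representatives of the conjugacy classes of subgroups with $O^p(N)=N$. Let $G_N$ be the normalizer of $N$, and let $\epsilon_N$ be the idempotent of (R5) for $G_N$. For every $p$-local $G$-spectrum $E$, the natural map
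$$\bigvee_{(N)}G_+\wedge_{G_N}\epsilon_NE\longrightarrow E$$
is an equivalence. Indeed, on $\Phi^H$ the only contribution comes from the unique pair $(N,gG_N)$ with $O^p(H)=gNg^{-1}$, and it maps by an equivalence.

It is therefore enough to compare the two sides of Theorem A after restricting to $G_N$ and applying $\epsilon_N$. Both sides are compatible with restriction, so we may assume $N\trianglelefteq G$. Put $W=G/N$.

Write $E\sim E'$ if $\epsilon_NE\simeq\epsilon_NE'$. A $G$-map induces such an equivalence if it is an equivalence on $\Phi^H$ whenever $H\ge N$ and $H/N$ is a $p$-group. Let $q^*$ denote inflation from $W$-spectra to $G$-spectra. It satisfies $\Phi^Hq^*=\Phi^{H/N}$ for $H\ge N$.

*Three comparisons.*

(a) For every based $G$-complex $X$, the inclusion gives $\Sigma^\infty X^N\sim\Sigma^\infty X$.

(b) We have $\Sigma^\infty T_d\sim\Sigma^\infty Y_G(d)$, by the map induced by $S^0\to\widetilde E\mathcal F_d$. To see this, suppose $O^p(H)=N$ and let $\gamma\colon H\to\Sigma_d$. Then $O^p(\gamma(H))=\gamma(N)$. So $(\widetilde E\mathcal F_d)^\gamma$ is $S^0$ if $\gamma|_N$ is transitive, and is contractible otherwise. By (2.1), $T_d^H\to Y_G(d)^H$ is an equivalence.

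(c) We have $q^*\mathrm{St}^\Lambda_W(k)\sim\mathrm{St}_G^\Lambda(k)$. Every homomorphism $N\to V$ is trivial, so (2.1) gives $((S^U)_{h_GV})^N=(S^U)_{h_WV}$, compatibly with $GL(V)$. Apply (a) and the idempotent $e_k$.

*Conclusion.* Propositions 4.1 and 4.2, together with (a) and (b), give
$$\overline{\mathrm{Sp}}{}^n_\Lambda\ \sim\ \bigvee_{md=n}q^*\big(\overline{\mathrm{Sp}}{}^m_\Lambda\big)\wedge Y_G(d)\tag{6.1}$$
for $\Lambda=\mathbb N$. On the right, $\overline{\mathrm{Sp}}{}^m_\Lambda$ is regarded as a $W$-spectrum. If $p\mid n$, wedge this with the suspension of the same formula for $n/p$. Lemma 3.2, applied to $G$ and to $W$, then gives (6.1) for $\Lambda=\mathbb Z/p$ and all $n$.

By Proposition 5.2 for $W$, we have $q^*\overline{\mathrm{Sp}}{}^m_\Lambda\sim*$ unless $m=p^k$. In that case the same proposition and (c) give
$$q^*\overline{\mathrm{Sp}}{}^{p^k}_\Lambda\sim\Sigma^kq^*\mathrm{St}_W^\Lambda(k)\sim\Sigma^k\mathrm{St}_G^\Lambda(k).$$
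Substitution in (6.1) proves both equivalences.

The family $\mathcal F_1$ is empty, so $Y_G(1)\simeq S^0$. For $d>1$, the family $\mathcal F_d$ contains all $p$-subgroups of $\Sigma_d$. So if $G$ is a $p$-group, (2.1) shows that $Y_G(d)$ is $G$-contractible. Otherwise $G$ has a subgroup $C$ of prime order $\ell\ne p$. Then (2.1) gives $Y_G(\ell)^C\simeq S^1\wedge BC_+$, which is rationally nontrivial. ∎

**Proof of Corollary A′.** Let $P$ be a Sylow $p$-subgroup. On homotopy classes of $H\underline{\mathbb F}_p$-module maps, restriction to $P$ followed by transfer is multiplication by the unit $[G:P]$. So a module, or a module map, is zero if its restriction to $P$ is zero.

Hence $H\underline{\mathbb F}_p\wedge Y_G(d)\simeq*$ for $d>1$. By Theorem A, the filtration $H\underline{\mathbb F}_p\wedge\mathrm{Sp}^{p^k}_{\mathbb Z/p}$ has layers $H\underline{\mathbb F}_p\wedge\Sigma^kM_G(k)$. Its connecting maps vanish on $P$ by [S1, Theorem 2], so they vanish on $G$. Choose splittings and pass to the colimit. ∎

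## 7. Fixed points: proof of Theorem C

Fix $\Lambda$. For $f\in\mathrm{Tw}_G$ put $D^x(f)=\mathrm{Sp}_\Lambda^{x/\deg f}$. A superscript $G$ on a $G$-spectrum denotes its derived, genuine fixed points. These receive a natural map from the point-set fixed points.

### Proof of part 1

For $f\colon A\to B$, define a $G$-spectrum
$$R^x(f)=\prod_{b\in B}F^x\big(f^{-1}(b)_+\wedge\mathbb S\big).$$
Its value at $U$ consists of the elements of $\Lambda[A_+\wedge S^U]$ having norm at most $x$ over each point of $B$. Pushforward along $A\to A'$ makes $R^x$ a functor on $\mathrm{Tw}_G$.

The natural map $A_+\wedge\mathrm{Sp}^x_\Lambda\to R^x(f)$ is an equivalence, by Lemma 3.1 and the Wirthmüller isomorphism. The map $\xi\mapsto\sum_{a\in A}a\wedge\xi$ identifies $D^x(f)$ with the point-set fixed points of $R^x(f)$, naturally in $f$.

For a based $G$-complex $X$, put $X(B)=\mathrm{map}^G(B,X)$. Consider
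$$D^x(f)\wedge X(B)\to\big(R^x(f)\wedge X(B)\big)^G\xleftarrow{\simeq}\big(A_+\wedge\mathrm{Sp}_\Lambda^x\wedge X(B)\big)^G\to(X\wedge\mathrm{Sp}_\Lambda^x)^G.\tag{7.1}$$
The last map is induced by evaluation $A_+\wedge X(B)\to X$. These maps are natural in $f$, $x$ and $X$, so they define
$$\tau_G(X)\colon\operatorname*{hocolim}_{f\in\mathrm{Tw}_G}D^x(f)\wedge X(B)\longrightarrow(X\wedge\mathrm{Sp}_\Lambda^x)^G.$$

We show by induction on $|G|$ that $\tau_G(S^0)$ is an equivalence. Both sides are homology theories in $X$. It therefore suffices to treat $X=G/H_+$ for $H\neq G$, and $X=\widetilde E\mathcal P$, where $\mathcal P$ is the family of proper subgroups.

*The case $X=G/H_+$.* The source is the homotopy colimit of $D^x$ over the category of diagrams $A\to B\to G/H$. Taking fibres over $eH$ identifies this category with $\mathrm{Tw}_H$ and preserves degrees.

Restricting to $H$ and discarding everything not over $eH$ maps the zigzag (7.1) to the corresponding zigzag for $H$ and $S^0$. On the left this is the identity of $D^x$. On the right it is the Wirthmüller equivalence $(G/H_+\wedge\mathrm{Sp}_\Lambda^x)^G\to(\mathrm{Sp}_\Lambda^x)^H$. So $\tau_G(G/H_+)$ is identified with $\tau_H(S^0)$, which is an equivalence by induction.

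*The case $X=\widetilde E\mathcal P$.* Now $X(B)$ is contractible unless $B$ is a point. In (7.1) we may therefore replace $D^x(f)$ and $R^x(f)$ by the subfunctors
$$D^x(A\to*)=(F^x)^{\rm fix}(A_+),\qquad R^x(A\to*)=F^x(A_+\wedge\mathbb S).$$
Evaluation extends to a map $F^x(A_+\wedge\mathbb S)\wedge X(B)\to F^x(X\wedge\mathbb S)$. Under the assembly equivalence, $\tau_G(X)$ becomes the composite
$$\operatorname*{hocolim}_f\ (F^x)^{\rm fix}(A_+)\wedge X(B)\to(F^x)^{\rm fix}(X)\to F^x(X\wedge\mathbb S)^G.$$

The $G$-space $\operatorname{hocolim}_fA_+\wedge X(B)$ is the edgewise subdivision of Elmendorf's bar construction, so it is $G$-equivalent to $X$. By Lemma 3.1, the first map is an equivalence.

Since $X=\widetilde E\mathcal P$, the target of the second map is equivalent to the geometric fixed points. The resulting map is given in level $k$ by
$$F^x(X\wedge S^k)^G\to F^x(X\wedge S^{k\rho})^G.$$
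This is a homotopy equivalence, because $X\wedge S^k\to X\wedge S^{k\rho}$ is a $G$-homotopy equivalence. ∎

By construction, the object $*\to*$ of $\mathrm{Tw}_G$ contributes the inflation map $\mathrm{inf}\colon\mathrm{Sp}_\Lambda^x\to(\mathrm{Sp}^x_\Lambda)^G$. It satisfies $\mathrm{res}\circ\mathrm{inf}\simeq\mathrm{id}$.

### Proof of part 2

We first replace $D^x$ by an equivalent diagram whose maps do not increase norms.

Let $T$ be a smash product of circles, one for each prime $\ell$ dividing $|G|$. The diagonal $S^1\to(S^1)^\ell$ is based homotopic to the pinch map into the wedge. Hence there is a based homotopy $h_\ell^t\colon S^1\to F^\ell_{\mathbb N}(S^1)$ such that $h_\ell^1(z)=\ell\cdot z$ and $h^0_\ell$ takes values in $F^1_{\mathbb N}(S^1)=S^1$.

Let $\theta^t_\ell$ be the additive endomorphism of $\Lambda[T\wedge S^U]$ that applies $h^t_\ell$ in the $\ell$-th circle. For fixed $t$ these endomorphisms commute strictly, since they act in different coordinates. For $r=\prod\ell^{a_\ell}$ put $\theta_r^t=\prod(\theta_\ell^t)^{a_\ell}$. Then
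$$\theta^t_r\theta^t_s=\theta^t_{rs},\qquad\|\theta^t_r\xi\|\le r\|\xi\|,\qquad\theta_r^1\xi=r\xi,\qquad\|\theta^0_r\xi\|\le\|\xi\|.\tag{7.2}$$

Define $D_t^x(f)=F^{x/\deg f}(T\wedge\mathbb S)$, with a morphism acting by $\theta^t_{|A|/|A'|}$. Assembly gives an equivalence $T\wedge D^x\to D_1^x$. Both $D_0^x$ and $D_1^x$ include by equivalences into the diagram
$$f\mapsto F^{x/\deg f}(T\wedge\mathbb S)\wedge[0,1]_+,$$
in which a morphism acts by $(\xi,t)\mapsto(\theta^t_{|A|/|A'|}\xi,t)$. Thus, naturally in $x$,
$$T\wedge(\mathrm{Sp}_\Lambda^x)^G\simeq\operatorname{hocolim}D^x_0.$$

Put $c=c(G)$ and choose a chief series $1=N_0<\dots<N_s=G$. For $j\in\{i,i+1\}$ with $j\le s$, define an endofunctor of $\mathrm{Tw}_G$ by
$$\phi_{ij}(A\to B)=(A/N_i\to B/N_j).$$
Each fibre of $A\to B$ surjects onto a fibre of $A/N_i\to B/N_i$. The map $B/N_i\to B/N_j$ has degree at most $|N_j/N_i|\le c$. So $\deg\phi_{ij}f\le c\deg f$.

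By the last inequality in (7.2), we obtain maps
$$u_{ij}=\theta^0_{|A|/|A/N_i|}\colon D_0^n(f)\longrightarrow D_0^{cn}(\phi_{ij}f).$$
They are natural in $f$ by the first identity in (7.2). Each pair $(\phi_{ij},u_{ij})$ therefore induces a map
$$\operatorname{hocolim}D_0^n\to\operatorname{hocolim}D_0^{cn}.$$
The quotient maps give natural transformations
$$\phi_{ii}\longleftarrow\phi_{i,i+1}\longrightarrow\phi_{i+1,i+1}.$$
These carry $u_{i,i+1}$ to $u_{ii}$ and to $u_{i+1,i+1}$, respectively. Hence all the induced maps are homotopic.

The pair $(\phi_{00},u_{00})$ induces the inclusion. The functor $\phi_{ss}$ is constant at $*\to*$. After desuspending by $T$, the inclusion $\iota\colon(\mathrm{Sp}^n_\Lambda)^G\to(\mathrm{Sp}^{cn}_\Lambda)^G$ is thus homotopic to $\mathrm{inf}\circ g$ for some map $g$. Applying $\mathrm{res}$ gives $g\simeq\mathrm{res}\circ\iota$. Restriction and inflation commute with the inclusions, so this is the asserted factorization, for $m=cn$ and hence for all $m\ge cn$.

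For optimality, let $\Lambda=\mathbb N$ and let $G\neq1$ be supersolvable. Then $c(G)$ is the largest prime $\ell$ dividing $|G|$. By part 1, $\pi_0^G\mathrm{Sp}^m$ is generated by the classes $[A]$ of transitive $G$-sets, subject to $[A]=(\deg f)[B]$ for each $f\colon A\to B$ of degree at most $m$. These generators all come from $\pi_0^G\mathrm{Sp}^1$.

Suppose $m<\ell$. Send $[A]$ to $(|A|,0)$ if $\ell\nmid|A|$, and to $(0,|A|)$ otherwise. This respects the relations, so $\pi_0^G\mathrm{Sp}^m$ has rank at least two. The surjection onto it from $\pi_0^G\mathrm{Sp}^1$ cannot factor through $\pi_0\mathrm{Sp}^1=\mathbb Z$. ∎

### Proof of part 3

By part 2 it suffices to treat $G=1$. Localize at $p$ and put $E_k=\mathrm{Sp}_\Lambda^{p^k}$, with $E_{-1}=*$. By (R1) and Lemma 3.2, $E_k\to\mathrm{Sp}^n_\Lambda$ is an equivalence for $p^k\le n<p^{k+1}$. So we must show that $\pi_iE_k\to\pi_iE_{k+1}$ is zero for $i>0$. We induct on $k$.

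Let $y\in\pi_iE_k$. Its image in $\pi_i(E_k/E_{k-1})$ is a cycle, and this group is zero if $i<k$. By Theorem B, there is $z\in\pi_{i+1}(E_{k+1}/E_k)$ such that $y-\partial z$ comes from $\pi_iE_{k-1}$. By induction $y=\partial z$, so $y$ maps to zero in $\pi_iE_{k+1}$. ∎
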